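\documentclass[10pt]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newtheorem{ex}[thm]{Example}

\newcommand{\Int}{\operatorname{Int}}
\newcommand{\Supp}{\operatorname{Supp}}
\newcommand{\Conv}{\operatorname{Conv}}
\newcommand{\NP}{\operatorname{NP}}
\newcommand{\Gal}{\operatorname{Gal}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\LL}{\mathbb{L}}
\newcommand{\BB}{\mathbb{B}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\s}{\sigma}
\newcommand{\g}{\gamma}
\newcommand{\al}{\alpha}
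\newcommand{\om}{\omega}
\newcommand{\ka}{\kappa}
\newcommand{\ep}{\varepsilon}

\begin{document}
\baselineskip=14pt

\title{The Newton polyhedron of an algebraic series in any characteristic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\keywords{generalized power series, support of a series, Newton polyhedron, positive characteristic, orders on a lattice, Henselian valued fields}

\begin{abstract}
Let $\K$ be any field. We prove that the Newton polyhedron of a generalized series with well-ordered support that is algebraic over $\K(\!(x_1,\ldots,x_n)\!)$ is a rational polyhedron. In particular the minimal cone of such a series is rational. Aroca, Decaup and Rond proved the rationality of this cone in characteristic zero and left the case of positive characteristic open. We also show that, in positive characteristic, each extremal ray of the minimal cone outside the first orthant is followed to infinity by the support, at bounded distance.
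\end{abstract}

\maketitle

\section{Introduction}

Let $\K$ be a field, let $x=(x_1,\ldots,x_n)$, and let $\K(\!(x)\!)$ be the fraction field of $\K[[x]]$. The elements algebraic over $\K(\!(x)\!)$ can be expanded as series with exponents in $\Q^n$. This paper is about the shape of their sets of exponents.

Suppose first that $\K$ is algebraically closed of characteristic zero. For $n=1$ the algebraic elements are the Puiseux series. For $n\geq 2$, the work of McDonald \cite{Mc}, extended by Aroca and Rond \cite{AR}, shows that they can be written as series whose exponents have a common denominator and lie in a translate of a strongly convex rational cone. In characteristic $p>0$ the denominators need not be bounded: Abhyankar \cite{Ab} observed that $\sum_{k\geq1}x_1^{-1/p^k}$ is a root of $T^p-T-x_1^{-1}$. The algebraic series in one variable were described by Kedlaya \cite{K1,K2}. In several variables, Saavedra \cite{Sa} and Aroca, Decaup and Rond \cite{ADR} proved that the exponents still lie in a translate of a strongly convex rational cone. These constructions do not give the smallest possible cone.

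We need some terminology. A \emph{series} is a formal sum $\xi=\sum_{\al\in\Q^n}\xi_\al x^\al$ with $\xi_\al\in\K$, and $\Supp(\xi)$ is the set of those $\al$ with $\xi_\al\neq0$. We call $\xi$ a \emph{Laurent Puiseux series} if $\Supp(\xi)\subset\frac1k\Z^n$ for some $k\geq1$. An \emph{order} is a total order on $\Q^n$ compatible with addition. For an order $\preceq$, the series with $\preceq$-well-ordered support form a field $\HH_\preceq$, the field of Hahn series. A \emph{rational cone} is a convex cone of $\R^n$ generated by finitely many vectors of $\Z^n$. It is \emph{strongly convex} if it contains no line, and \emph{$\preceq$-positive} if all its rational points are $\succeq0$. The second property implies the first. The dual of a cone $\s$ is $\s^\vee=\{\om\in\R^n\mid\om\cdot\al\geq0\ \ \forall\al\in\s\}$.

For a strongly convex rational cone $\s$, let $R_\s$ be the ring of Laurent Puiseux series with support in $C+\s$ for some finite set $C\subset\Q^n$, and let $F_\s$ be its fraction field. If $\s$ is $\preceq$-positive, $F_\s$ is a subfield of $\HH_\preceq$. There are two main cases. For $\s=\R_{\geq0}^n$, being algebraic over $F_\s$ means being algebraic over $\K(\!(x)\!)$. For $\s=\{0\}$, it means being algebraic over $\K(x)$.

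\begin{defi}
For a series $\xi$ and $\om\in\R^n$, put $\nu_\om(\xi):=\inf\{\om\cdot\al\mid\al\in\Supp(\xi)\}$. Put
$$\tau_\s(\xi):=\{\om\in\s^\vee\mid\nu_\om(\xi)>-\infty\},\qquad \NP_\s(\xi):=\overline{\Conv(\Supp(\xi)+\s)}.$$
We call $\NP_\s(\xi)$ the \emph{Newton polyhedron} of $\xi$, although a priori it is only a closed convex set.
\end{defi}

The function $\om\mapsto\nu_\om(\xi)$ is concave and positively homogeneous, so $\tau_\s(\xi)$ is a convex cone. For $\s=\R_{\geq0}^n$ it is the cone $\tau(\xi)$ of \cite{ADR}. The main theorem of that paper, \cite[Theorem 1.3]{ADR}, says that $\tau(\xi)$ is rational when $\xi$ is algebraic over $\K(\!(x)\!)$ and $\K$ has characteristic zero. A preliminary version announced an analogue in positive characteristic. The final version leaves this case open, and shows that the key step of the proof is false there \cite[Section 6.1]{ADR}. Our main result answers the question, and describes the whole Newton polyhedron.

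\begin{thm}\label{main}
Let $\K$ be a field of any characteristic, $\preceq$ an order, and $\s$ a $\preceq$-positive rational cone. Let $\xi\in\HH_\preceq$ be nonzero and algebraic over $F_\s$. Then:
\begin{itemize}
\item[i)] $\tau_\s(\xi)$ is a rational cone, and its dual is $\preceq$-positive;
\item[ii)] there is a finite set $C\subset\Q^n$ such that
$$\NP_\s(\xi)=\Conv(C)+\tau_\s(\xi)^\vee.$$
\end{itemize}
\end{thm}

The new content is the case of characteristic $p$. In characteristic zero the theorem follows readily from \cite{ADR} and Dickson's Lemma; see also Buchacher \cite{Bu} for series algebraic over $\K(x)$. In characteristic $p$ the support may have accumulation points, Dickson's Lemma does not apply to it, and the vertices of $\NP_\s(\xi)$ need not belong to it (Example \ref{ex_closure}).

As a consequence, the minimal cone exists in every characteristic, and we know exactly which sets are Newton polyhedra of algebraic series.

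\begin{cor}\label{cor_main}
Let $\K$, $\preceq$ and $\s$ be as in Theorem \ref{main}.
\begin{itemize}
\item[i)] Assume that $\s=\R_{\geq0}^n$ and that $\xi\in\HH_\preceq$ is nonzero and algebraic over $\K(\!(x)\!)$. Then $\Supp(\xi)\subset\g+\tau_\s(\xi)^\vee$ for some $\g\in\Z^n$. Every closed convex cone that contains $\s$ and has a translate containing $\Supp(\xi)$ contains $\tau_\s(\xi)^\vee$.
\item[ii)] The sets $\NP_\s(\xi)$, for $\xi\in\HH_\preceq\setminus\{0\}$ algebraic over $F_\s$, are exactly the sets $\Conv(C)+\ka$, where $C\subset\Q^n$ is finite and nonempty and $\ka\supset\s$ is a $\preceq$-positive rational cone.
\end{itemize}
\end{cor}

One may next ask how closely the support follows the boundary of the minimal cone. In characteristic zero, let $u\in\R_{>0}^n$ lie on the boundary of $\tau(\xi)$. By \cite[Theorem 1.6]{ADR}, some hyperplane orthogonal to $u$ contains infinitely many exponents of $\xi$ and has only finitely many below it. This fails in characteristic $p$ \cite[Example 6.8]{ADR}. We prove the following substitute, in which boundedness takes the place of finiteness.

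\begin{thm}\label{main2}
Under the hypotheses of Theorem \ref{main}, assume that $\K$ has positive characteristic.
\begin{itemize}
\item[i)] A vector $u\in\Int(\s^\vee)$ lies in $\Int(\tau_\s(\xi))$ if and only if the set $\{\al\in\Supp(\xi)\mid u\cdot\al\leq t\}$ is bounded for every $t\in\R$.
\item[ii)] If $\rho$ is an extremal ray of $\tau_\s(\xi)^\vee$ not contained in $\s$, some unbounded subset of $\Supp(\xi)$ stays at bounded distance from $\rho$.
\end{itemize}
\end{thm}

It is also asked in \cite{ADR} whether Theorem 1.5 of that paper, which concerns unbounded facets, extends to faces of smaller dimension. Example \ref{ex_edges} shows that its literal extension to edges is false in every characteristic.

The proof in \cite{ADR} uses the compactness of the space of orders to show that finitely many cones suffice to expand the roots of a polynomial for all orders at once. This is the step that fails in characteristic $p$. We keep the compactness argument, but we apply it to the \emph{factors} of the polynomial over fields of Laurent Puiseux series instead of its roots. The relevant Galois groups are $p$-groups, so only Artin--Schreier equations have to be examined. This is done in Section \ref{sec_orders}, and it gives a criterion for $\tau_\s(\xi)$ to be rational. In Section \ref{sec_trunc} we show that the truncations of an algebraic series generate a finite extension of $F_\s$, and that a truncation with no last term behaves in one of two ways. Theorems \ref{main} and \ref{main2} are then proved by transfinite induction on the truncations, in Sections \ref{sec_main} and \ref{sec_main2}. Section \ref{sec_ex} contains the examples.

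\section{Orders and valued fields containing $F_\s$}\label{sec_orders}

Enlarging $\K$ changes neither the hypotheses nor the conclusions of Theorems \ref{main} and \ref{main2}. So in their proofs, and in all the preliminary results, \emph{we assume that $\K$ is algebraically closed}. In characteristic $p$ the rings $R_\s$ are then stable under $p$-th roots, so the fields $F_\s$ are perfect.

\subsection{Laurent Puiseux series with support in a cone}

We use two classical facts on orders. First, every order is the lexicographic order defined by $\al\mapsto(u_1\cdot\al,\ldots,u_s\cdot\al)$ for some $u_1,\ldots,u_s\in\R^n$ \cite{Ro}. Second, let $\mathcal U_\ka$ be the set of orders for which the rational cone $\ka$ is positive. Then every covering of $\mathcal U_\s$ by sets $\mathcal U_\ka$ has a finite subcovering (cf.\ \cite{EI}). Indeed, the orders form a closed subset of the compact space $\{+,-\}^{\Q^n\setminus\{0\}}$, in which the $\mathcal U_\ka$ are open and closed.

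The next lemma is standard (compare \cite{AK}).

\begin{lem}\label{dickson}
Let $\s$ be a strongly convex rational cone and $f\in R_\s\setminus\{0\}$.
\begin{itemize}
\item[i)] There is a finite set $C_f\subset\Supp(f)$ with $\Supp(f)\subset C_f+\s$.
\item[ii)] Let $\preceq\,\in\mathcal U_\s$, let $m$ be the least element of $C_f$, and let $\ka$ be the cone generated by $\s$ and $C_f-m$. Then $\ka$ is $\preceq$-positive and $x^{-m}f$ is a unit of $\K[[\ka\cap\frac1k\Z^n]]$ for some $k$. In particular $f$ is invertible in $R_\ka$.
\end{itemize}
For fixed $f$ and $C_f$, only finitely many cones $\ka$ occur as $\preceq$ varies.
\end{lem}

\begin{proof}
For a suitable $k$, the monomials of $f$ lie in a finitely generated module over $\K[\s\cap\frac1k\Z^n]$. This ring is Noetherian by Gordan's Lemma. So finitely many of the monomials generate the same submodule as all of them, which is i). In ii), the series $x^{-m}f$ lies in the complete local ring $\K[[\ka\cap\frac1k\Z^n]]$ and has a nonzero constant term. The cone $\ka$ depends only on $m\in C_f$.
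\end{proof}

For an order $\preceq$, let $\PP_\preceq$ be the directed union of the rings $R_\ka$, where $\ka$ is $\preceq$-positive. By Lemma \ref{dickson} it is a subfield of $\HH_\preceq$. We give it the valuation $v(f)=\min_\preceq\Supp(f)$. By the same lemma, its valuation ring is the directed union of the complete local rings $\K[[\ka\cap\frac1k\Z^n]]$. Hence $\PP_\preceq$ is Henselian, with value group $\Q^n$ and residue field $\K$.

We call $\om\in\R^n$ \emph{generic} if its coordinates are linearly independent over $\Q$. Comparing the numbers $\om\cdot\al$ then defines an order $\leq_\om$, and a rational cone $\ka$ is $\leq_\om$-positive if and only if $\om\in\ka^\vee$. A set $\Delta\subset\Q^n$ is \emph{$\om$-finite} if $\{\al\in\Delta\mid\om\cdot\al\leq t\}$ is finite for every $t$. For generic $\om$, the series with $\om$-finite support form a field $\LL_\om$, which is complete for the valuation $\nu_\om$. If $\om\in\ka^\vee$, then $R_\ka\subset\LL_\om$, and this inclusion extends to an embedding of $F_\ka$.

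We will use the following known result.

\begin{thm}[{\cite[Theorem 4.5]{AR}, \cite[Theorem 6.3]{ADR}}]\label{known}
Let $\preceq$ be an order for which $\R^n_{\geq0}$ is positive. Put $\Lambda=\Z^n$ in characteristic zero and $\Lambda=\Z[1/p]^n$ in characteristic $p$. Consider the elements of $\HH_\preceq$ with support in $(\g+\ka)\cap\frac1k\Lambda$, for some $\g\in\Z^n$, some $k\geq1$ and some $\preceq$-positive rational cone $\ka$. They form an algebraically closed field containing $\K(\!(x)\!)$.
\end{thm}

\begin{cor}\label{full}
Let $\s$ be $\preceq$-positive and let $\xi\in\HH_\preceq$ be algebraic over $F_\s$. Then $\tau_\s(\xi)$ contains the dual of a $\preceq$-positive rational cone, so it has nonempty interior. In characteristic zero, $\xi$ is a Laurent Puiseux series.
\end{cor}

\begin{proof}
Let $u_1,\ldots,u_s$ define $\preceq$ and put $\om_\ep=u_1+\ep u_2+\cdots+\ep^{s-1}u_s$. For each $\al\in\Q^n$ and all small $\ep>0$, the sign of $\om_\ep\cdot\al$ is the sign of $\al$ for $\preceq$. In particular $\om_\ep\in\s^\vee$ for small $\ep$. Write $\s^\vee$ as a finite union of $n$-dimensional simplicial rational cones. One of them contains $\om_\ep$ for arbitrarily small $\ep$. Its dual is simplicial, $n$-dimensional and $\preceq$-positive, and it contains $\s$. After applying an element of $\mathrm{GL}_n(\Q)$ to the exponents, we may assume that this dual is $\R^n_{\geq0}$.

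Then $\xi$ is algebraic over $\K(\!(x)\!)$, so it belongs to the field of Theorem \ref{known}. If $\Supp(\xi)\subset\g+\ka$ with $\ka$ positive, then $(\ka+\s)^\vee\subset\tau_\s(\xi)$.
\end{proof}

\subsection{Factorization of a polynomial as the order varies}

Assume for a moment that $\K$ has characteristic $p>0$. Let $a$ be a series, and let $\al\neq0$ be such that only finitely many of the points $p^k\al$, $k\in\Z$, belong to $\Supp(a)$. We set
$$s_\al(a):=\sum_{k\in\Z}(a_{p^k\al})^{p^{-k}}\in\K.$$
This is defined when $a\in\PP_\preceq$ and $\al\prec0$, because $\Supp(a)$ is then well-ordered with bounded denominators. It is also defined when $a\in\LL_\om$ and $\om\cdot\al<0$. In both cases $s_\al$ is additive and $s_\al(a^p)=s_\al(a)$.

\begin{lem}\label{AS}
Let $a\in\PP_\preceq$. If $s_\al(a)=0$ for every $\al\prec0$, then $T^p-T-a$ has a root in $\PP_\preceq$.
\end{lem}

\begin{proof}
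As in \cite{Ab} and \cite{Ra}, consider the series
$$b=\sum_{\al\prec0}\Big(\sum_{k\geq1}(a_{p^k\al})^{p^{-k}}\Big)x^\al.$$
Suppose that $\Supp(a)\subset\frac1q\Z^n$. If $\al\prec 0$ is not in $\frac1q\Z^n$, then $a_{p^k\al}=0$ for all $k\leq0$, so $b_\al=s_\al(a)=0$. Thus $b$ is a Laurent Puiseux series. Its support lies in $\Conv(\Supp(a)\cup\{0\})$, which is contained in a translate of an $n$-dimensional $\preceq$-positive rational cone. Hence $b\in\PP_\preceq$.

We have $b^p-b=\sum_{\al\prec0}a_\al x^\al$, so $a':=a-(b^p-b)$ lies in the valuation ring. By Hensel's Lemma, $T^p-T-a'$ has a root $b'\in\PP_\preceq$. Then $b+b'$ is a root of $T^p-T-a$.
\end{proof}

The next statement holds in any characteristic and takes the place of \cite[Proposition 3.4]{ADR}. For $\s=\{0\}$ it is close to the finiteness theorem of Ducros \cite{Du} on extensions of Gauss valuations, which is proved by other methods.

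\begin{prop}\label{factor}
Let $\s$ be a strongly convex rational cone and let $P\in F_\s[T]$ be monic and separable. There are strongly convex rational cones $\s_1,\ldots,\s_N$ containing $\s$ such that:
\begin{itemize}
\item[i)] every generic $\om\in\s^\vee$ belongs to some $\s_i^\vee$;
\item[ii)] if $\om\in\s_i^\vee$ is generic, every monic divisor of $P$ in $\LL_\om[T]$ has its coefficients in $F_{\s_i}$.
\end{itemize}
\end{prop}

\begin{proof}
Fix $\preceq\,\in\mathcal U_\s$. We construct a $\preceq$-positive cone $\ka\supset\s$ that satisfies ii). This is enough: finitely many of the resulting sets $\mathcal U_\ka$ cover $\mathcal U_\s$, and i) follows because $\leq_\om$ belongs to $\mathcal U_\s$ for every generic $\om\in\s^\vee$.

Let $M$ be a splitting field of $P$ over $\PP_\preceq$. Let $G$ be its Galois group, viewed as a group of permutations of the roots. The field $\PP_\preceq$ is Henselian, with divisible value group and algebraically closed residue field. By Ostrowski's Lemma \cite[Section 3.3]{EP}, $G$ is therefore trivial in characteristic zero, and a $p$-group in characteristic $p$.

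So each maximal proper subgroup $G'$ of $G$ is normal of index $p$. Its fixed field is generated by an element $\theta_{G'}\notin\PP_\preceq$ with
$$\theta_{G'}^p-\theta_{G'}=a_{G'}\in\PP_\preceq.$$
By Lemma \ref{AS} there is $\al_{G'}\prec0$ with $s_{\al_{G'}}(a_{G'})\neq0$.

For a $\preceq$-positive rational cone $\ka\supset\s$, let $M_\ka\subset M$ be the field generated over $F_\ka$ by the roots of $P$. We have $\Gal(M_\ka/F_\ka)=G$ as soon as $F_\ka$ contains the coefficients of the minimal polynomial over $\PP_\preceq$ of a primitive element of $M_\s/F_\s$. We choose $\ka$ so large that this holds and that, for every $G'$,
$$\theta_{G'}\in M_\ka,\qquad a_{G'}\in R_\ka,\qquad-\al_{G'}\in\ka.$$

Let $\om\in\ka^\vee$ be generic. Extend $F_\ka\to\LL_\om$ to an embedding of $M_\ka$ in an algebraic closure of $\LL_\om$. The Galois group $G_\om$ of $P$ over $\LL_\om$ becomes a subgroup of $G$. If it were proper, it would be contained in some $G'$, and then $\theta_{G'}\in\LL_\om$. Since $\om\cdot\al_{G'}<0$, we would get
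$$s_{\al_{G'}}(a_{G'})=s_{\al_{G'}}(\theta_{G'}^p)-s_{\al_{G'}}(\theta_{G'})=0,$$
a contradiction. So $G_\om=G$. The set of roots of a monic divisor of $P$ in $\LL_\om[T]$ is thus stable under $G$, and the divisor lies in $F_\ka[T]$.
\end{proof}

\subsection{A criterion for rationality}

From now on we fix an order $\preceq$ and a $\preceq$-positive rational cone $\s$. We write $\HH$ for $\HH_\preceq$ and $\tau$ for $\tau_\s$.

An element of $\HH$ with $\nu_\om>-\infty$ need not have $\leq_\om$-well-ordered support. To compare it with elements of $\LL_\om$ we use a ring containing both.

\begin{defi}
Let $\om$ be generic. We denote by $\HH_\om$ the subring of $\HH$ formed by the series $\eta$ with $\nu_\om(\eta)>-\infty$. We denote by $\BB_\om$ the set of series with support in a set $S+\Delta$, where $S$ is $\preceq$-well-ordered, $\om\cdot S$ is bounded below, and $\Delta$ is $\om$-finite.
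\end{defi}

\begin{lem}\label{ring}
With the usual sum and product of series, $\BB_\om$ is a commutative ring containing $\HH_\om$ and $\LL_\om$ as subrings. Moreover
\begin{equation}\label{eq_norm}
\nu_\om(fb)=\nu_\om(f)+\nu_\om(b)\qquad\text{for all }f\in\LL_\om,\ b\in\BB_\om.
\end{equation}
Every finite dimensional $\LL_\om$-subspace of $\BB_\om$ is closed for the norm $\exp(-\nu_\om)$.
\end{lem}

\begin{proof}
The conditions on $S$ and on $\Delta$ are each stable under finite unions and under sums of sets. Given $\al$ and pairs $(S_1,\Delta_1),\ldots,(S_k,\Delta_k)$, the equation $\al=\sum_l(s_l+\delta_l)$ has finitely many solutions with $s_l\in S_l$ and $\delta_l\in\Delta_l$. Indeed, the numbers $\om\cdot\delta_l$ are bounded above, which leaves finitely many choices for the $\delta_l$. Each choice leaves finitely many possibilities for the $s_l$, because the $S_l$ are well-ordered. So the product is well defined, associative and distributive.

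Clearly $\nu_\om(bb')\geq\nu_\om(b)+\nu_\om(b')$. Applying this to $f\cdot b$ and to $f^{-1}\cdot fb$ gives \eqref{eq_norm}. Thus $\BB_\om$ is a normed vector space over the complete field $\LL_\om$, and its finite dimensional subspaces are closed.
\end{proof}

\begin{rem}
The inverses of an element of $R_\s$ in $\HH$ and in $\LL_\om$ are different series in general. For this reason we always clear denominators before transferring an identity from $\HH$ to $\BB_\om$.
\end{rem}

\begin{prop}\label{criterion}
Let $\zeta,\eta_1,\ldots,\eta_k\in\HH$ be algebraic over $F_\s$. Let $\tau_0$ be a rational cone with $\tau(\zeta)\subset\tau_0\subset\tau(\eta_j)$ for all $j$. Assume that, for every generic $\om\in\Int(\tau(\zeta))$,
$$\zeta\in\LL_\om\eta_1+\cdots+\LL_\om\eta_k\quad\text{in }\BB_\om.$$
Then $\tau(\zeta)$ is a rational cone.
\end{prop}

\begin{proof}
The field $F_\s$ is perfect and infinite. So the extension $F_\s(\zeta,\eta_1,\ldots,\eta_k)$ has a primitive element $\theta$ that is an $R_\s$-linear combination of $\zeta$ and the $\eta_j$. Let $P$ be its minimal polynomial, and choose $Y_0,\ldots,Y_k\in F_\s[T]$ so that
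\begin{equation}\label{eq_theta}
P(\theta)=0,\qquad\zeta=Y_0(\theta),\qquad\eta_j=Y_j(\theta)\quad(1\leq j\leq k).
\end{equation}
Let $\s_1,\ldots,\s_N$ be given by Proposition \ref{factor} for $P$.

Let $\om\in\Int(\tau(\zeta))$ be generic. After clearing denominators, the relations \eqref{eq_theta} are identities in $\HH_\om$. So they hold in $\BB_\om$, with $F_\s$ embedded in $\LL_\om$. The kernel of the morphism $\LL_\om[T]\to\BB_\om$, $T\mapsto\theta$, is thus generated by a monic divisor $Q$ of $P$. Choose $i$ with $\om\in\s_i^\vee$. Then $Q$ is a monic divisor of $P$ in $F_{\s_i}[T]$. In particular, only finitely many pairs $(i,Q)$ occur as $\om$ varies.

The congruence
$$Y_0\equiv y_1Y_1+\cdots+y_kY_k\pmod Q$$
is a linear system in $y_1,\ldots,y_k$, with coefficients in $F_{\s_i}$, that depends only on $(i,Q)$. By hypothesis it has a solution in $\LL_\om$, so it has one in $F_{\s_i}$. For each pair $(i,Q)$ that occurs, we fix one solution $y_j=f_j/f$ with $f,f_j\in R_{\s_i}$ and $f\neq0$.

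Apply Lemma \ref{dickson} to $f\in R_{\s_i}$ and the order $\leq_\om$. The inverse of $f$ in $\LL_\om$ lies in $R_\ka$, where $\ka\supset\s_i$, $\om\in\ka^\vee$, and $\ka$ belongs to a finite list of rational cones independent of $\om$. In $\BB_\om$ we have
$$\zeta=\sum_{j=1}^k(f^{-1}f_j)\,\eta_j\qquad\text{with } f^{-1}f_j\in R_\ka.$$
The support of a product is contained in the sum of the supports, so
$$\om\in\ka^\vee\cap\tau_0\subset\tau(\zeta).$$

We have found finitely many rational cones contained in $\tau(\zeta)$ that cover the generic points of $\Int(\tau(\zeta))$. These points are dense in the convex cone $\tau(\zeta)$, by Corollary \ref{full}. Rational cones are closed, so $\tau(\zeta)$ is the union of these cones. Being convex, it is generated by their generators.
\end{proof}

\section{Truncations of algebraic series in positive characteristic}\label{sec_trunc}

In this section $\K$ has characteristic $p>0$ and $\xi\in\HH$ is algebraic over $F_\s$. Following Ore, we use the linear dependence of $\xi,\xi^p,\xi^{p^2},\ldots$ over $F_\s$ to fix a relation
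\begin{equation}\label{eq_ore}
\sum_{i\in D}a_i\,\xi^{p^i}=0,
\end{equation}
where $D\subset\N$ is finite and nonempty and $a_i\in R_\s\setminus\{0\}$. For $i\in D$ we put
$$g_i(\al):=v(a_i)+p^i\al.$$
This is an increasing bijection of $(\Q^n,\preceq)$. For $i>j$, the maps $g_i$ and $g_j$ agree at a single point $r_{ij}$, and $g_i(\al)\prec g_j(\al)$ if and only if $\al\prec r_{ij}$.

\subsection{The field generated by the truncations}

A set $I\subset\Q^n$ is an \emph{initial segment} if $\al\preceq\beta\in I$ implies $\al\in I$. The \emph{truncations} of $\eta\in\HH$ are the series $\eta|_I:=\sum_{\al\in I}\eta_\al x^\al$, where $I$ is an initial segment. They are well-ordered by inclusion of their supports. A truncation of $\eta$ is \emph{proper} if it differs from $\eta$. If $\eta'$ is a truncation of $\eta$, then $\tau(\eta)\subset\tau(\eta')$.

The following argument is familiar from the theory of truncation closed fields (see \cite{MR}, \cite{vdD}).

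\begin{lem}\label{prod}
Let $a\in R_\s$ and $\eta\in\HH$. Every truncation of $a\eta$ is an $R_\s$-linear combination of truncations of $\eta$.
\end{lem}

\begin{proof}
For an initial segment $J$ we have $(a\eta)|_J=\sum_{m\in\Supp(a)}a_mx^m\,\eta|_{J-m}$. The map $m\mapsto\eta|_{J-m}$ is a nonincreasing map between two well-ordered sets, so it takes finitely many values. We group the terms of $a$ according to this value. Each group is a subseries of $a$, so it belongs to $R_\s$.
\end{proof}

\begin{defi}\label{def_limit}
A truncation $\zeta$ of $\xi$ is a \emph{limit truncation} if its support is nonempty and has no largest element. In that case we let $I$ be the smallest initial segment containing $\Supp(\zeta)$, and $J$ the smallest of the initial segments $g_i(I)$, $i\in D$. We set
$$D(\zeta):=\{i\in D\mid g_i(I)=J\}.$$
We call $\zeta$ \emph{exceptional} if $D(\zeta)$ has at least two elements.
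\end{defi}

\begin{lem}\label{exceptional}
Let $\zeta$ be exceptional, let $i>j$ belong to $D(\zeta)$, and put $r=r_{ij}$. There is a convex subgroup $H$ of $(\Q^n,\preceq)$ such that
$$I=\begin{cases}\{\al\mid\al\preceq r+h\text{ for some }h\in H\}&\text{if }r\in I,\\ \{\al\mid\al\prec r+h\text{ for all }h\in H\}&\text{if }r\notin I.\end{cases}$$
In particular $\xi$ has finitely many exceptional truncations.
\end{lem}

\begin{proof}
We have $g_j^{-1}g_i(\al)=r+q(\al-r)$ with $q=p^{i-j}\geq2$. So the initial segment $I_0=I-r$ satisfies $qI_0=I_0$. Write $|\al|=\max_\preceq(\al,-\al)$. We take $H=\{\al\mid|\al|\in I_0\}$ if $0\in I_0$, and $H=\{\al\mid-|\al|\notin I_0\}$ otherwise. Since $|\al+\beta|\preceq q\max(|\al|,|\beta|)$, this is a convex subgroup, and $I$ has the stated form.

The convex subgroups form a chain of $\Q$-subspaces, so there are at most $n+1$ of them. There are finitely many points $r_{ij}$, and $\zeta=\xi|_I$. This gives the last assertion.
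\end{proof}

\begin{lem}\label{reduced}
Let $\zeta$ be a limit truncation. There are nonzero $b_i\in R_\s$, for $i\in D(\zeta)$, such that:
\begin{itemize}
\item[i)] $v(b_i)=v(a_i)$, and $m+p^iI=J$ for every $m\in\Supp(b_i)$;
\item[ii)] for some proper truncation $\zeta_0$ of $\zeta$, the series
$$e:=\sum_{i\in D(\zeta)}b_i\,(\zeta-\zeta_0)^{p^i}$$
is an $R_\s$-linear combination of powers of truncations of $\zeta_0$.
\end{itemize}
\end{lem}

\begin{proof}
For $i\in D$ and $m\in\Supp(a_i)$ we have $m+p^iI\supset g_i(I)\supset J$. Write $a_i=b_i+c_i$, where $b_i$ collects the terms whose exponent $m$ satisfies $m+p^iI=J$. Then $b_i\neq0$ if and only if $i\in D(\zeta)$, and i) holds.

If $c_i\neq0$, then $v(c_i)+p^iI$ strictly contains $J$. So we can choose $\beta\in\Supp(\zeta)$ such that $v(c_i)+p^i\beta\notin J$ for every $i$ with $c_i\neq0$. Let $\zeta_0$ be the sum of the terms of $\zeta$ with exponent $\prec\beta$. By \eqref{eq_ore},
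$$\sum_{i\in D}a_i\zeta_0^{p^i}+e+\sum_{i\in D}c_i(\zeta-\zeta_0)^{p^i}+\sum_{i\in D}a_i(\xi-\zeta)^{p^i}=0.$$
The support of $e$ is contained in $J$. The support of the third term is disjoint from $J$, by the choice of $\beta$. So is the support of the fourth term, because $\Supp(\xi-\zeta)$ is disjoint from $I$. Hence
$$e=-\sum_{i\in D}\big(a_i\zeta_0^{p^i}\big)\big|_J.$$
The truncations of $\zeta_0^{p^i}$ are the $p^i$-th powers of those of $\zeta_0$, so ii) follows from Lemma \ref{prod}.
\end{proof}

Results asserting that algebraicity is preserved by truncation are well known; see \cite{MR}, \cite{Fo}, \cite{vdD} and, in one variable, \cite{K1,K2}. What we need in addition is that all the truncations lie in a single finite extension.

\begin{prop}\label{finite}
Every truncation $\zeta$ of $\xi$ is algebraic over $F_\s$. It belongs to the field generated over $F_\s$ by those exceptional truncations of $\xi$ that are truncations of $\zeta$.
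\end{prop}

\begin{proof}
We use transfinite induction on $\zeta$, the case $\zeta=0$ being clear. Let $E$ be the field generated over $F_\s$ by the exceptional truncations of $\xi$ that are proper truncations of $\zeta$. By induction, $E$ is algebraic over $F_\s$, hence perfect, and it contains all proper truncations of $\zeta$.

If $\Supp(\zeta)$ has a largest element, then $\zeta$ is a proper truncation plus a single term, so $\zeta\in E$. Otherwise we apply Lemma \ref{reduced}, and we have $\zeta_0,e\in E$. The equation defining $e$ shows that $\zeta$ is algebraic over $E$. This is all we need if $\zeta$ is exceptional. If it is not, the equation reads $b_i(\zeta-\zeta_0)^{p^i}=e$, and $\zeta\in E$ because $E$ is perfect.
\end{proof}

\subsection{The two kinds of limit truncations}

The models for the two cases below are $\sum_{k\geq0}x^{p^k\al}$ and $\sum_{k\geq1}x^{-\al/p^k}$, where $\al\succ0$.

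\begin{prop}\label{dichotomy}
Let $\zeta$ be a limit truncation of $\xi$. At least one of the following holds.
\begin{itemize}
\item[(A)] There is $w\in\R^n$ such that $\nu_w(\zeta-\zeta_0)\to+\infty$ as $\zeta_0$ increases through the proper truncations of $\zeta$.
\item[(B)] There are a proper truncation $\zeta_0$ of $\zeta$ and a nonzero $f\in R_\s$ such that $\tau(\zeta_0)\subset\tau\big(f\cdot(\zeta-\zeta_0)\big)$.
\end{itemize}
\end{prop}

\begin{proof}
\textbf{Case 1:} \emph{there are $i>j$ in $D(\zeta)$ with $r:=r_{ij}\in I$.} Let $H$ be given by Lemma \ref{exceptional}. It is nonzero, because $I$ has no largest element. Among vectors $u_1,\ldots,u_s$ defining $\preceq$, let $w$ be the first one that is not orthogonal to $H$. Then $h\mapsto w\cdot h$ is nondecreasing and unbounded above on $H$.

Let $h\in H$. Since $r+h\in I$, the sum $\zeta_0$ of the terms of $\zeta$ with exponent $\prec r+h$ is a proper truncation. Every $\al\in\Supp(\zeta-\zeta_0)$ satisfies $\al-r\succeq h$ and, by convexity, $\al-r\in H$. So $\nu_w(\zeta-\zeta_0)\geq w\cdot r+w\cdot h$. This proves (A).

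\textbf{Case 2:} \emph{$r_{ij}\notin I$ for all $i>j$ in $D(\zeta)$.} This includes the case where $\zeta$ is not exceptional. Take $b_j$, $\zeta_0$ and $e$ as in Lemma \ref{reduced}, so that $\tau(\zeta_0)\subset\tau(e)$. Let $d=\max D(\zeta)$. For $j\in D(\zeta)$ put
$$q_j=p^{j-d},\qquad B_j=\big(x^{-v(a_d)}b_j\big)^{1/p^d}\in R_\s,\qquad e'=\big(x^{-v(a_d)}e\big)^{1/p^d}.$$
Then $\sum_jB_j(\zeta-\zeta_0)^{q_j}=e'$. By Lemma \ref{reduced} i), we have $v(B_d)=0$, and $m+I=I$ for every $m\in\Supp(B_d)$. For $j<d$, every $\al\in I$ satisfies $\al\prec r_{dj}$, so
\begin{equation}\label{eq_increase}
v(B_j)+q_j\al=g_d^{-1}g_j(\al)\succ\al\qquad\text{for all }\al\in I.
\end{equation}

Put $f=B_d^2$ and $\eta=f\cdot(\zeta-\zeta_0)$. Then $\Supp(\eta)\subset I$. Multiplying the equation by $B_d$ gives
\begin{equation}\label{eq_monic}
\eta+\sum_{j<d}B'_j\,\eta^{q_j}=B_de',\qquad B'_j:=B_jB_d^{1-2q_j}.
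\end{equation}
For $j<d$ we have $q_j\leq\frac12$, so $1-2q_j$ is a nonnegative element of $\Z[1/p]$. Hence $B'_j\in R_\s$, and $v(B'_j)=v(B_j)$.

Let $\om\in\tau(\zeta_0)$. Choose $c>0$ with $\nu_\om(B_de')\geq-c$ and $\nu_\om(B'_j)\geq-c/2$ for all $j<d$. We claim that $\nu_\om(\eta)\geq-c$. If not, let $\al$ be the $\preceq$-least element of $\Supp(\eta)$ with $\om\cdot\al<-c$. By \eqref{eq_monic}, we have $\al=m+q_j\al'$ for some $j<d$, $m\in\Supp(B'_j)$ and $\al'\in\Supp(\eta)$. By \eqref{eq_increase} we have $\al'\prec\al$, so $\om\cdot\al'\geq-c$. Then $\om\cdot\al\geq-c/2-q_jc\geq-c$, a contradiction. Thus $\om\in\tau(\eta)$, and (B) holds.
\end{proof}

\section{Proofs of Theorem \ref{main} and Corollary \ref{cor_main}}\label{sec_main}

We say that a series $\eta$ is \emph{$u$-bounded} if $\{\al\in\Supp(\eta)\mid u\cdot\al\leq t\}$ is bounded for every $t\in\R$.

\begin{lem}\label{easy}
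If $u\in\Int(\tau(\eta))$, then $\eta$ is $u$-bounded.
\end{lem}

\begin{proof}
For small $\ep>0$, the $2n$ linear forms $\al\mapsto u\cdot\al\pm\ep\al_l$ are bounded below on $\Supp(\eta)$. So an upper bound on $u\cdot\al$ bounds every coordinate $\al_l$ on both sides.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main} i)]
By Corollary \ref{full}, $\tau(\xi)^\vee$ is contained in a $\preceq$-positive cone. It remains to show that $\tau(\xi)$ is rational.

In characteristic zero, $\xi$ is a Laurent Puiseux series. By Lemma \ref{easy} it belongs to $\LL_\om$ for every generic $\om\in\Int(\tau(\xi))$. So Proposition \ref{criterion} applies with $k=1$, $\eta_1=1$ and $\tau_0=\s^\vee$.

In characteristic $p$, we prove by transfinite induction that $\tau(\zeta)$ is rational for every truncation $\zeta$ of $\xi$. We have $\tau(0)=\s^\vee$, and adding one term to a series does not change $\tau$. So we may assume that $\zeta$ is a limit truncation, and we use Proposition \ref{dichotomy}.

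Assume that (B) holds, and put $\eta=f\cdot(\zeta-\zeta_0)$. By Proposition \ref{finite}, the series $\zeta$, $\zeta_0$ and $\eta$ are algebraic over $F_\s$. The cone $\tau_0=\tau(\zeta_0)$ is rational by induction, and $\tau(\zeta)\subset\tau_0\subset\tau(\eta)$. For generic $\om\in\tau(\zeta)$, the identity $f\zeta=f\zeta_0+\eta$ holds in $\HH_\om$, so $\zeta\in\LL_\om\zeta_0+\LL_\om\eta$. By Proposition \ref{criterion}, $\tau(\zeta)$ is rational.

Assume that (A) holds. Let $\zeta^{(1)},\ldots,\zeta^{(s)}$ be the exceptional truncations of $\xi$ that are proper truncations of $\zeta$; there are finitely many by Lemma \ref{exceptional}. By Proposition \ref{finite}, they generate a finite extension $E$ of $F_\s$ that contains every proper truncation of $\zeta$. Choose a basis $\eta_1,\ldots,\eta_k$ of $E$ consisting of monomials in the $\zeta^{(l)}$. The cone
$$\tau_0=\s^\vee\cap\tau(\zeta^{(1)})\cap\cdots\cap\tau(\zeta^{(s)})$$
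is rational by induction, and $\tau(\zeta)\subset\tau_0\subset\tau(\eta_j)$ for all $j$.

Let $\om\in\Int(\tau(\zeta))$ be generic, and put $V=\sum_j\LL_\om\eta_j\subset\BB_\om$. Every proper truncation $\zeta_0$ of $\zeta$ satisfies a relation $f\zeta_0=\sum_jf_j\eta_j$, with $f,f_j\in R_\s$ and $f\neq0$. This relation holds in $\HH_\om$, so $\zeta_0\in V$. Choose $\ep>0$ with $\om-\ep w\in\tau(\zeta)$. Then
$$\nu_\om(\zeta-\zeta_0)\geq\nu_{\om-\ep w}(\zeta)+\ep\,\nu_w(\zeta-\zeta_0)\longrightarrow+\infty.$$
Since $V$ is closed by Lemma \ref{ring}, we get $\zeta\in V$. By Proposition \ref{criterion} again, $\tau(\zeta)$ is rational.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main} ii)]
It suffices to find a finite set $C\subset\Q^n$ such that
\begin{equation}\label{eq_PL}
\nu_\om(\xi)=\min_{\g\in C}\om\cdot\g\qquad\text{for all }\om\in\tau(\xi).
\end{equation}
Indeed, $\tau(\xi)$ is closed by i). So \eqref{eq_PL} implies that each linear form has the same infimum on $\NP_\s(\xi)$ and on $\Conv(C)+\tau(\xi)^\vee$, this infimum being $-\infty$ outside $\tau(\xi)$. Two closed convex sets with this property are equal.

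Suppose first that $\xi$ is a Laurent Puiseux series, as is always the case in characteristic zero. By i), its support lies in a polyhedron with recession cone $\tau(\xi)^\vee$. After subtracting a suitable element of $\tau(\xi)^\vee\cap\Z^n$, each exponent lies in a fixed bounded subset of $\frac1k\Z^n$. So $\xi\in R_{\tau(\xi)^\vee}$, and Lemma \ref{dickson} i) gives \eqref{eq_PL}.

Now let the characteristic be $p$, and consider the relation \eqref{eq_ore}. For generic $\om\in\tau(\xi)$, formula \eqref{eq_norm} gives
$$\nu_\om(a_i\xi^{p^i})=\om\cdot m_i+p^i\nu_\om(\xi)$$
for some $m_i$ in the finite set $C_{a_i}$ of Lemma \ref{dickson}. The series $a_i\xi^{p^i}$ are nonzero and their sum is zero, so two of these numbers are equal. Hence $\nu_\om(\xi)=\om\cdot\g$ for some $\g$ in the finite set
$$C_0=\Big\{\frac{m_i-m_j}{p^j-p^i}\ \Big|\ i\neq j,\ m_i\in C_{a_i},\ m_j\in C_{a_j}\Big\}\subset\Q^n.$$
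The concave function $\om\mapsto\nu_\om(\xi)$ is continuous on $\Int(\tau(\xi))$, so the same conclusion holds at every point of this interior.

Remove from $\Int(\tau(\xi))$ the hyperplanes $(\g-\g')^\perp$, for $\g\neq\g'$ in $C_0$. On each connected component of what remains, $\g$ is unique, and hence constant. Let $C$ be the set of the points $\g$ so obtained. A concave function that agrees with a linear form on a nonempty open set is bounded above by it everywhere. So $\nu_\om(\xi)\leq\min_{\g\in C}\om\cdot\g$ on $\tau(\xi)$, with equality on a dense subset. For each $\al\in\Supp(\xi)$, the inequality $\om\cdot\al\geq\min_{\g\in C}\om\cdot\g$ holds on this dense subset, and therefore on all of $\tau(\xi)$. This proves \eqref{eq_PL}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor_main}]
i) The cone $\tau(\xi)^\vee$ contains $\R^n_{\geq0}$, so $C\subset\g+\tau(\xi)^\vee$ for some $\g\in\Z^n$. Then $\Supp(\xi)\subset\g+\tau(\xi)^\vee$ by Theorem \ref{main}. If a closed convex cone $\ka\supset\s$ has a translate containing $\Supp(\xi)$, then $\ka^\vee\subset\tau(\xi)$, so $\tau(\xi)^\vee\subset\ka$.

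ii) By Theorem \ref{main}, every $\NP_\s(\xi)$ has the stated form. Conversely, let $\Pi=\Conv(C)+\ka$ be as in the statement. We may assume that $C$ is the set of vertices of $\Pi$. Fix $\g_0\in C$, and let $\rho_1,\ldots,\rho_s\in\Z^n$ generate the distinct extremal rays of $\ka$. The series
$$\xi=\sum_{\g\in C}x^\g+x^{\g_0}\sum_{j=1}^s\sum_{k\geq1}x^{k\rho_j}$$
belongs to $\HH$ and is a rational function of monomials. The displayed exponents are pairwise distinct, so $\NP_\s(\xi)=\Pi$.
\end{proof}

\section{Proof of Theorem \ref{main2}}\label{sec_main2}

In this section $\K$ has characteristic $p>0$.

\subsection{A preliminary result}

\begin{lem}\label{descent}
Let $u\in\Int(\s^\vee)$, and let $f_0,\ldots,f_s\in R_\s$ with $f_0\neq0$. Put $A=1+\max_{f_i\neq0}|\nu_u(f_i)|$. Let $z\in\HH$ be $u$-bounded with $\nu_u(z)\geq4A+2$, and put $e=\sum_if_iz^{p^i}$. If $u\in\Int(\tau(e))$, then $u\in\Int(\tau(z))$.
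\end{lem}

\begin{proof}
We have $\nu_u(e)\geq3A+2$. By continuity, $u$ has an open neighborhood $U\subset\s^\vee$ such that, for every $\om\in U$:
\begin{itemize}
\item $\nu_\om(e)\geq3A+1$, and $|\nu_\om(f_i)|\leq A$ whenever $f_i\neq0$;
\item every point of $C_{f_0}$ that minimizes $\om$ on $C_{f_0}$ also minimizes $u$.
\end{itemize}
Let $\om\in U$ be generic. Let $m\in C_{f_0}$ minimize $\om$, and hence $u$, on $\Supp(f_0)$. Since $f_0\in\LL_\om$, there is $\delta>0$ such that $\om\cdot m'\geq\om\cdot m+\delta$ for every other $m'\in\Supp(f_0)$. We show that the set
$$X=\{\al\in\Supp(z)\mid\om\cdot\al<2A+1\}$$
is empty.

Let $\al\in X$. Then $\om\cdot(\al+m)<3A+1$, so $\al+m\notin\Supp(e)$. The corresponding term of the product $f_0z$ must cancel. Therefore
$$\al+m=m'+p^i\al'$$
for some $\al'\in\Supp(z)$ and $m'\in\Supp(f_i)$, with $(i,m')\neq(0,m)$. There are two cases.
\begin{itemize}
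\item[a)] If $i=0$, then $\om\cdot\al'\leq\om\cdot\al-\delta$ and $u\cdot\al'\leq u\cdot\al$.
\item[b)] If $i\geq1$, then $p^i\om\cdot\al'<4A+1$ and $u\cdot\al'\leq\frac12u\cdot\al+A\leq u\cdot\al-1$.
\end{itemize}
In both cases $\al'\in X$. Iterating, we obtain an infinite sequence in $X$ along which $u$ does not increase. This sequence is bounded, because $z$ is $u$-bounded. So case b) occurs only finitely often. But then $\om$ tends to $-\infty$ along a bounded sequence, which is absurd.

Thus the convex set $\tau(z)$ contains all generic points of $U$. So it contains $U$.
\end{proof}

\subsection{Proof of Theorem \ref{main2}}

One implication of i) is Lemma \ref{easy}. For the other, let $u\in\Int(\s^\vee)$ and assume that $\xi$ is $u$-bounded. If $u=0$, then $\Supp(\xi)$ is bounded and $\tau(\xi)=\s^\vee$, so we may assume that $u\neq0$.

We prove by transfinite induction that $u\in\Int(\tau(\zeta))$ for every truncation $\zeta$ of $\xi$. As before, only limit truncations have to be considered. It suffices to find a proper truncation $\zeta_0$ of $\zeta$ with $u\in\Int(\tau(\zeta-\zeta_0))$. Every such difference $\zeta-\zeta_0$ is $u$-bounded, being a subseries of $\xi$.

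In case (B) of Proposition \ref{dichotomy}, we apply Lemma \ref{descent} with $s=0$, $f_0=f$ and $z=x^\g(\zeta-\zeta_0)$, where $u\cdot\g$ is large. Here $\tau(e)\supset\tau(\zeta_0)$, so $u\in\Int(\tau(e))$ by induction.

In case (A), we use that $\zeta$ is algebraic over $F_\s$ (Proposition \ref{finite}). It satisfies a relation $\sum_{i=0}^sf_i\zeta^{p^i}=0$ with $f_i\in R_\s$ not all zero. Taking $p$-th roots, we may assume that $f_0\neq0$. By (A), the support of $\zeta-\zeta_0$ eventually avoids any given bounded set. As $\zeta$ is $u$-bounded, it follows that $\nu_u(\zeta-\zeta_0)\to+\infty$. For a sufficiently long proper truncation $\zeta_0$, Lemma \ref{descent} thus applies to $z=\zeta-\zeta_0$. Indeed $e=-\sum_if_i\zeta_0^{p^i}$, so again $\tau(e)\supset\tau(\zeta_0)$. This proves i).

For ii), Theorem \ref{main} allows us to choose $u\in\tau(\xi)$ with $\tau(\xi)^\vee\cap u^\perp=\rho$. Then $u\notin\Int(\tau(\xi))$. On the other hand $\s\cap u^\perp=\s\cap\rho=\{0\}$, so $u\in\Int(\s^\vee)$. By i), the set $\{\al\in\Supp(\xi)\mid u\cdot\al\leq t\}$ is unbounded for some $t$. It is contained in $\NP_\s(\xi)\cap\{\al\mid u\cdot\al\leq t\}$. By Theorem \ref{main} this is a polyhedron with recession cone $\rho$, hence the sum of $\rho$ and a polytope. \qed

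\begin{rem}
Assume in addition that $\xi$ is a Laurent Puiseux series, and let $u\in\Int(\s^\vee)$ lie on the boundary of $\tau(\xi)$. We saw that $\xi\in R_{\tau(\xi)^\vee}$, so below any bound $u$ takes finitely many values on $\Supp(\xi)$. By Theorem \ref{main2}, there is a least $t$ such that the hyperplane $u\cdot\al=t$ contains infinitely many exponents, and only finitely many exponents lie below it. So \cite[Theorem 1.6]{ADR} holds unchanged for Laurent Puiseux series in characteristic $p$.
\end{rem}

\section{Some examples}\label{sec_ex}

In all the examples $\s=\R^n_{\geq0}$.

\begin{ex}\label{ex_closure}
We revisit \cite[Example 6.8]{ADR}. Let $\K$ have characteristic $p$, let $n=2$, and let $\preceq\,\in\mathcal U_\s$ satisfy $(1,-1)\succ0$. Put $t=x_1/x_2$ and
$$g=\sum_{k\geq1}t^{1-p^{-k}},\qquad\xi=\sum_{l\geq1}(x_1g)^l.$$
These series are algebraic over $\K(x)$, since $g^p=t^{p-1}(1+g)$. The series $(x_1g)^l$ is homogeneous of degree $l$, so no cancellation occurs between different values of $l$. One finds
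$$\NP_\s(\xi)=\Conv\big\{(2-\tfrac1p,-1+\tfrac1p),\,(2,-1)\big\}+\R_{\geq0}(0,1)+\R_{\geq0}(2,-1).$$
Every exponent $\al$ of $\xi$ satisfies $\al_1+2\al_2>0$. So neither the vertex $(2,-1)$ nor the unbounded edge issuing from it meets $\Conv(\Supp(\xi)+\s)$. This shows that the closure is needed in Theorem \ref{main} ii). On the other hand, the exponents $p^l(2,-1)-(1,-1)$, for $l\geq1$, stay at bounded distance from the ray $\R_{\geq0}(2,-1)$, as Theorem \ref{main2} predicts.
\end{ex}

\begin{ex}
In characteristic zero, the cone of a root of a monic polynomial is controlled by the Newton polyhedron of the discriminant (see \cite[Section 3]{ADR}). This is not so in characteristic $p$. For an integer $a\geq1$, the Laurent series
$$\xi=x_2\sum_{k\geq0}\big(x_1^a/x_2\big)^{p^k}$$
is a root of $T^p-x_2^{p-1}T+x_1^ax_2^{p-1}$. The discriminant is $\pm x_2^{p(p-1)}$ for every $a$, while $\tau(\xi)^\vee$ is generated by $(0,1)$ and $(a,-1)$. In the proof of Proposition \ref{factor}, rays such as the second one are detected by the exponents $\al_{G'}$.
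\end{ex}

\begin{ex}\label{ex_edges}
For an algebraic Laurent series $\xi$ in characteristic zero, \cite[Theorem 1.5]{ADR} states the following. After adding to $\xi$ a Laurent polynomial and an element of $\K[[x]]$, one obtains a series $\xi'$ with support in a polyhedron $\Pi=\Conv(C)+\tau(\xi)^\vee$, with $C$ finite, such that each unbounded facet of $\Pi$ contains infinitely many exponents of $\xi'$. We show that ``facet'' cannot be replaced by ``edge'', over any field.

Let $n=3$ and
$$\rho_1=(3,-1,-1),\qquad\rho_2=(-1,3,-1),\qquad\rho_3=(-1,-1,3).$$
These vectors generate a simplicial cone $\ka$ containing $\R^3_{\geq0}$. Put $y_i=x^{\rho_i}$ and
$$\xi=\sum_{k\geq0}\big(y_3y_1^k+y_1y_2^k+y_2y_3^k\big).$$
This is a rational function, and $\tau(\xi)^\vee=\ka$. In the basis $(\rho_1,\rho_2,\rho_3)$ its exponents are $(k,0,1)$, $(1,k,0)$ and $(0,1,k)$, for $k\geq0$.

A line parallel to some $\rho_i$ meets the first orthant in a bounded set. So on each such line, $\xi'$ and $\xi$ differ by finitely many terms. It follows that $(k,0,1)\in\Supp(\xi')$ for large $k$, and that $\{(0,1)\}\times\R$ is the only line parallel to $\rho_3$ containing infinitely many exponents of $\xi'$.

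Let $\pi$ be the projection along $\rho_3$. The part of $\Pi$ lying over a vertex of $\pi(\Pi)$ is an unbounded edge parallel to $\rho_3$. If each such edge contained infinitely many exponents of $\xi'$, the only vertex of $\pi(\Pi)$ would be $(0,1)$, and so $\pi(\Pi)=(0,1)+\R^2_{\geq0}$. This is impossible, because $(k,0)\in\pi(\Pi)$ for large $k$.
\end{ex}

\begin{thebibliography}{ADR}

\bibitem[Ab]{Ab} S. Abhyankar, \emph{Two notes on formal power series}, Proc. Amer. Math. Soc. \textbf{7} (1956), 903--905.

\bibitem[AK]{AK} A. Aparicio Monforte, M. Kauers, \emph{Formal Laurent series in several variables}, Expo. Math. \textbf{31} (2013), 350--367.

\bibitem[ADR]{ADR} F. Aroca, J. Decaup, G. Rond, \emph{The minimal cone of an algebraic Laurent series}, Math. Ann. \textbf{382} (2022); arXiv:1902.03961. Statements are numbered as in the revised arXiv version.

\bibitem[AR]{AR} F. Aroca, G. Rond, \emph{Support of Laurent series algebraic over the field of formal power series}, Proc. London Math. Soc. (3) \textbf{118} (2019), 577--605.

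\bibitem[Bu]{Bu} M. Buchacher, \emph{The Newton--Puiseux algorithm and effective algebraic series}, arXiv:2209.00875.

\bibitem[vdD]{vdD} L. van den Dries, \emph{Truncation in Hahn fields}, in: Valuation Theory in Interaction, Eur. Math. Soc., 2014.

\bibitem[Du]{Du} A. Ducros, \emph{Espaces de Berkovich, polytopes, squelettes et th\'eorie des mod\`eles}, Confluentes Math. \textbf{4} (2012); arXiv:1203.6498.

\bibitem[EP]{EP} A. J. Engler, A. Prestel, \emph{Valued Fields}, Springer, 2005.

\bibitem[EI]{EI} G. Ewald, M. Ishida, \emph{Completion of real fans and Zariski--Riemann spaces}, Tohoku Math. J. \textbf{58} (2006), 189--218.

\bibitem[Fo]{Fo} A. Fornasiero, \emph{Embedding Henselian fields into power series}, J. Algebra \textbf{304} (2006), 112--156.

\bibitem[K1]{K1} K. S. Kedlaya, \emph{The algebraic closure of the power series field in positive characteristic}, Proc. Amer. Math. Soc. \textbf{129} (2001), 3461--3470.

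\bibitem[K2]{K2} K. S. Kedlaya, \emph{On the algebraicity of generalized power series}, Beitr. Algebra Geom. \textbf{58} (2017); arXiv:1508.01836.

\bibitem[Mc]{Mc} J. McDonald, \emph{Fiber polytopes and fractional power series}, J. Pure Appl. Algebra \textbf{104} (1995), 213--233.

\bibitem[MR]{MR} M.-H. Mourgues, J.-P. Ressayre, \emph{Every real closed field has an integer part}, J. Symbolic Logic \textbf{58} (1993), 641--647.

\bibitem[Ra]{Ra} F. J. Rayner, \emph{An algebraically closed field}, Glasgow Math. J. \textbf{9} (1968), 146--151.

\bibitem[Ro]{Ro} L. Robbiano, \emph{On the theory of graded structures}, J. Symbolic Comput. \textbf{2} (1986), 139--170.

\bibitem[Sa]{Sa} V. M. Saavedra, \emph{The McDonald theorem in positive characteristic}, J. Algebra \textbf{491} (2017), 219--240.

\end{thebibliography}

\end{document}
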